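\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ot}{\otimes}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hA}{\hat A}
\newcommand{\hK}{\hat K}

\title[Effective birationality criteria]{Effective birationality criteria for varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By the generic vanishing theorem of Green and Lazarsfeld \cite{GL} and its refinements, much of the birational geometry of a variety of maximal Albanese dimension can be read from the twists of its canonical bundle by $\Pic^0$. A basic instance is the following criterion of Hacon and Pardini \cite[Theorem 1]{HP}.

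\medskip
\noindent{\bf Theorem.} {\em A generically finite surjective morphism $f\colon X\to Y$ of smooth projective varieties of maximal Albanese dimension is birational, provided that $H^i(\omega_Y\ot P)\to H^i(f_*\omega_X\ot P)$ is an isomorphism for every $i\ge0$ and every $P\in\Pic^0(Y)$.}
\medskip

The hypothesis consists of infinitely many conditions. Here we show how few of them are really needed.

Fix a smooth projective variety $Y$ of dimension $n\ge1$ and of maximal Albanese dimension. Let $Z\subseteq\Alb(Y)$ be its Albanese image and let $\delta$ be the degree of $Y\to Z$. Let $K_0$ be the largest abelian subvariety with $Z+K_0=Z$, and set $k:=\dim K_0\le n$. For a generically finite surjective morphism $f\colon X\to Y$, with $X$ smooth and projective, set
$$V(f):=\{P\in\Pic^0(Y)\mid h^0(\omega_X\ot f^*P)\ne h^0(\omega_Y\ot P)\}.$$

It is well known that in the criterion one may take $i=0$ and $P$ torsion (cf. \cite{EL}, \cite{Ha}, \cite{Si}). From the description of the support loci in \cite{CDJ} and \cite{CJ} one sees that it is enough to take $P$ of order dividing $\delta\deg f$. This bound, however, involves the degree that one wants to compute. Tirabassi \cite[Proposition 5.2.4]{Ti} and Zhang \cite[Theorem 3.1]{Zh} show that the single equality $\chi(\omega_X)=\chi(\omega_Y)$ suffices under additional hypotheses on the higher support loci. By \cite{CJ} it suffices whenever $k=0$ (cf. \cite[\S2]{Ji}). In general it does not, even for surfaces of general type \cite[\S3]{Ji}.

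Our first result holds for every $Y$. It treats one prime at a time, by means of finitely many line bundles that do not depend on $f$.

\medskip
\noindent{\bf Theorem 1.} {\em Let $p$ be a prime and let $p^e$ be the largest power of $p$ dividing $\delta$. If
$$h^0(X,\omega_X\ot f^*P)=h^0(Y,\omega_Y\ot P)$$
for every $P\in\Pic^0(Y)$ of order dividing $p^{e+1}$, then $p$ does not divide $\deg f$.}
\medskip

Letting $p$ vary, one recovers the theorem of Hacon and Pardini. The exponent $e+1$ is optimal for all $p$, $e$ and $n\ge2$ (Example \ref{ex1}). Next we bound the size of $V(f)$ from below.

\medskip
\noindent{\bf Theorem 2.} {\em Let $c$ be the codimension in $\Pic^0(Y)$ of the locus where $h^0(\omega_Y\ot P)>0$. If $f$ is not birational and $s$ is the sum of the distinct primes dividing $\deg f$, then
$$\codim V(f)\le c+\frac{k-c}{s}.$$}

Equality occurs for every value of $c$ and every degree $>1$ (Example \ref{ex2}). In particular, if $\chi(\omega_Y)>0$ then $c=0$, and $f$ is birational as soon as $V(f)$ has codimension $>n/2$.

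We call $\Sigma\subseteq\Pic^0(Y)$ a {\em test set} for $Y$ if every $f\colon X\to Y$ with $V(f)\cap\Sigma=\emptyset$ is birational.

\medskip
\noindent{\bf Theorem 3.} {\em $Y$ has a finite test set iff $\chi(\omega_Y)>0$. In this case a test set is given by $\OO_Y$ together with the line bundles whose order divides $\delta$ and is a power of a prime $p\le k$.}
\medskip

These orders are again optimal. In particular, for $n\ge3$ they cannot be bounded in terms of $n$ alone (Example \ref{ex3}). The {\em number} of line bundles, on the other hand, can be so bounded.

\medskip
\noindent{\bf Theorem 4.} {\em If $\chi(\omega_Y)>0$, then $Y$ has a test set consisting of at most $2^{15n}$ torsion line bundles. For every $n\ge2$ there is a $Y$ with $\chi(\omega_Y)>0$ all of whose test sets have at least $2^{n-1}$ elements.}
\medskip

So the optimal number grows exponentially with $n$. We have not determined the best constant in the exponent.

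The proofs rest on Proposition \ref{loci}, which attaches a single translate of a subtorus to each irreducible representation of the monodromy group. We deduce it from the decomposition theorem of Chen and Jiang. It is a coherent counterpart of the description of simple perverse sheaves with Euler characteristic zero (cf. \cite{KW}, \cite{Sc}). The rest is representation theory of finite groups. The products $\prod(1-g_i)$ that we use are a noncommutative version of a device familiar from coverings of abelian groups by cosets (cf. \cite{LS}). The averaging in the proof of Theorem 2 is that of the Plotkin bound in coding theory.

\medskip
\noindent{\bf Notation and conventions.} The ground field is $\CC$. The dual of an abelian variety $K$ is denoted by $\hK$ and is often written additively. We omit pull-backs of elements of $\Pic^0$ from the notation. For a sheaf $\FF$, we denote by $V^0(\FF)$ the set of $P\in\Pic^0$ with $h^0(\FF\ot P)>0$. If $K\subseteq K'$ are abelian varieties, the restriction $\hK'\to\hK$ is surjective with connected, hence divisible, kernel. So a torsion point lifts to a point of the same order. For a finite set $S$, $\CC^S$ is the space of functions on $S$. A {\em constituent} of a representation is an irreducible representation occurring in it.

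\section{Preliminaries}

In this section we express $V(f)$ in terms of a finite group, and we collect the lemmas used in the proofs.

\subsection{Direct images of dualizing sheaves}\label{setup}

Write $A:=\Alb(Y)$ and $d:=\deg f$. Choose a finite Galois extension of $\CC(Z)$ containing $\CC(X)$, with group $G$. Let $W$ be a smooth projective model of it on which $G$ acts, and let $w\colon W\to A$ be the induced morphism. Let $H_X\subseteq H_Y$ be the subgroups corresponding to $X$ and $Y$, and set $S_X:=G/H_X$, $S_Y:=G/H_Y$. Then $|S_Y|=\delta$, the fibers of $S_X\to S_Y$ have $d$ elements, and
$$\CC^{S_X}=\CC^{S_Y}\oplus Q,$$
where $Q$ is the space of functions whose sum on every fiber is zero. If $L$ is a normal subgroup of $G$, then
\begin{equation}\label{noinv}
H_Y\subseteq LH_X\quad\Longrightarrow\quad Q^L=0,
\end{equation}
because in this case the $L$-invariant functions are constant on the fibers.

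Decompose $w_*\omega_W=\bigoplus_\rho\rho\ot\FF_\rho$ according to the irreducible representations of $G$. Each $\FF_\rho$ is a torsion free sheaf on $Z$ of rank $\dim\rho$. The variety $W/H_X$ has rational singularities and is birational to $X$. Hence
$$h^0(\omega_X\ot P)=\dim H^0(\omega_W\ot P)^{H_X}=\sum_\rho\dim\rho^{H_X}\cdot h^0(\FF_\rho\ot P),$$
and likewise for $Y$. Since $\dim\rho^{H_X}$ is the multiplicity of $\rho$ in $\CC^{S_X}$, we get
\begin{equation}\label{union}
V(f)=\bigcup_{\rho\subseteq Q}V^0(\FF_\rho),\qquad V^0(\omega_Y)=\bigcup_{\rho\subseteq\CC^{S_Y}}V^0(\FF_\rho).
\end{equation}
By \cite{GL}, the general value of $h^0(\omega_Y\ot P)$ is $\chi(\omega_Y)$. So $\chi(\omega_Y)\ge0$, with strict inequality iff $V^0(\omega_Y)=\hA$.

\begin{thm}[Chen--Jiang]\label{CJ}
Let $w\colon W\to A$ be a morphism from a smooth projective variety to an abelian variety, generically finite onto its image. Then every nonzero direct summand of $w_*\omega_W$ has a direct summand of the form $q^*\GG\ot P_0^{-1}$. Here $q\colon A\to A/K$ is the quotient by an abelian subvariety, $P_0\in\hA$, and $\GG$ is a coherent sheaf with $V^0(\GG)=\Pic^0(A/K)$.
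\end{thm}
\begin{proof}
By \cite[Theorem 1.1]{CJ}, $w_*\omega_W$ is a direct sum of sheaves $q^*\GG\ot P_0^{-1}$ with $\GG$ nonzero and M-regular. The functor $q^*$ is fully faithful and direct summands of M-regular sheaves are M-regular, so we may take these sheaves indecomposable. By \cite[Proposition 2.13]{PP}, $\GG$ is continuously globally generated, hence $V^0(\GG)=\Pic^0(A/K)$. Now apply the Krull--Schmidt theorem \cite{At}.
\end{proof}

\subsection{Monodromy along abelian subvarieties}

Let $K\subseteq K_0$ be an abelian subvariety, so that $Z\to Z/K$ is a bundle with fiber $K$. Let $W\to W_K\to Z/K$ be the Stein factorization, and let $M_K$ be the kernel of the action of $G$ on $W_K$. For general $b\in Z/K$, denote by $K_b\cong K$ and $W_b$ the fibers of $Z$ and $W$ over $b$. Then $W_b$ is smooth and $G/M_K$ permutes its components simply transitively. For each component $F$, the map $F\to K_b$ is generically Galois with group $M_K$.

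Let $N_K\subseteq M_K$ correspond to the largest connected \'etale cover of $K_b$ through which $F$ factors. This cover is an isogeny, and $M_K/N_K$ is the cokernel of $H_1(F,\ZZ)\to H_1(K,\ZZ)$. The character group of $M_K/N_K$ is
$$\Gamma_K:=\ker\big(\hK\to\Pic^0(F)\big).$$
Explicitly, $\alpha\in\Gamma_K$ corresponds to the character $\psi_\alpha$ by which $M_K$ acts on the line $H^0(F,\alpha)$.

The varieties $F$ form a smooth family over a connected open subset of $W_K$, so the discrete data $N_K$, $\Gamma_K$, $\psi_\alpha$ do not depend on $F$. Comparing $F$ with $gF$, we find that
$$\psi_\alpha(gmg^{-1})=\psi_\alpha(m)\qquad\text{for }g\in G,\ m\in M_K.$$
Thus $N_K$ is normal in $G$ and $M_K/N_K$ is central in $G/N_K$. We say that a representation of $G$, or a vector in it, has {\em $K$-weight} $\alpha$ if $M_K$ acts on it by $\psi_\alpha$. By Schur's lemma, an irreducible representation has a $K$-weight iff $N_K$ acts trivially on it.

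For a prime divisor $D$ of $Z$ meeting the smooth locus, let $L_D$ be the normal subgroup of $G$ generated by the inertia groups over $D$.

\begin{lem}\label{inertia}
$N_K$ is generated by the subgroups $L_D$ with $D+K\ne D$.
\end{lem}
\begin{proof}
Let $\bar W$ be the normalization of $Z$ in $\CC(W)$. For general $b$, the coset $K_b$ lies in the smooth locus of $Z$ and the fiber $\bar W_b$ is normal. So $\bar W_b$ is the disjoint union of the normalizations of $K_b$ in the fields $\CC(F)$. Hence $N_K$ is generated by the stabilizers of the points of $\bar W_b$.

A divisor $D$ with $D+K\ne D$ dominates $Z/K$. So each inertia group over $D$ fixes a point of $\bar W_b$, and $L_D\subseteq N_K$. Conversely, let $L$ be the group generated by these $L_D$. By purity, over the smooth locus of $Z$ the cover $\bar W/L\to Z$ is branched only along $K$-invariant divisors. It is therefore \'etale over a general $K_b$, and $N_K\subseteq L$.
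\end{proof}

For a subgroup $H\subseteq G$, set
$$\Gamma_K(H):=\{\alpha\in\Gamma_K\mid\psi_\alpha\text{ is trivial on }M_K\cap H\}.$$
This is the set of $K$-weights occurring in $\CC^{G/H}$. Every $M_K$-orbit in $G/H$ consists of $|\Gamma_K(H)|$ orbits of $N_K$, that is,
\begin{equation}\label{count}
[G:N_KH]=|\Gamma_K(H)|\cdot[G:M_KH].
\end{equation}
In particular $|\Gamma_K(H)|$ divides $[G:H]$.

\begin{lem}\label{maximal}
Assume that $H_X$ is a maximal subgroup of $H_Y$, of index divisible by the prime $p$. Then $p\,\Gamma_K(H_X)\subseteq\Gamma_K(H_Y)$. Moreover, if there is an $\alpha\in\Gamma_K(H_X)\setminus\Gamma_K(H_Y)$, then:
\begin{itemize}
\item[a)] $H_X$ is normal of index $p$ in $H_Y$, and $H_Y\subseteq G_1:=H_XM_K$;
\item[b)] $\psi_\alpha$ extends to a character $\tau$ of $G_1$, with the same image, such that $H_X\subseteq\ker\tau$ and $H_Y\subseteq\ker\tau^p$.
\end{itemize}
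\end{lem}
\begin{proof}
Take such an $\alpha$. Then $M_K\cap H_Y\not\subseteq H_X$, so $H_Y=H_X(M_K\cap H_Y)$ by maximality. The character $\psi_\alpha$ is $G$-invariant and trivial on $M_K\cap H_X$. Hence $\tau(hm):=\psi_\alpha(m)$, for $h\in H_X$ and $m\in M_K$, defines a character of $G_1$. It is trivial on $H_X$ but not on $H_Y$. By maximality, $H_X$ is the kernel of $\tau|_{H_Y}$ and $H_Y/H_X$ has prime order, which must be $p$. So $\tau^p$ is trivial on $H_Y$, and $p\alpha\in\Gamma_K(H_Y)$.
\end{proof}

\begin{rem}\label{reduction}
Let $p$ be a prime dividing $d$. Choose a chain $H_Y=H_0\supset H_1\supset\dots\supset H_X$ in which each group is maximal in the preceding one. Let $j$ be the first index such that $p$ divides $[H_{j-1}:H_j]$. Replace $(H_X,H_Y)$ by $(H_j,H_{j-1})$, keeping $G$ and $w$ fixed. This replaces $Q$ by a subrepresentation, enlarges $\CC^{S_Y}$, and does not change the power of $p$ in $[G:H_Y]$. So, when looking for a constituent of $Q$, we may assume the hypothesis of Lemma \ref{maximal}.
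\end{rem}

\subsection{Cohomological support loci}

Let $\rho$ be an irreducible representation of $G$. We call $D$ a {\em branch divisor} of $\rho$ if $L_D$ acts nontrivially on $\rho$. Let $K_\rho$ be the largest abelian subvariety of $K_0$ under which all the branch divisors of $\rho$ are invariant. By Lemma \ref{inertia}, $\rho$ has a $K$-weight iff $K\subseteq K_\rho$. We denote its $K_\rho$-weight by $\alpha_\rho$.

\begin{prop}\label{loci}
One has $V^0(\FF_\rho)=\{P\in\hA\mid P|_{K_\rho}=\alpha_\rho\}$. For $K\subseteq K_\rho$, the $K$-weight of $\rho$ is $\alpha_\rho|_K$.
\end{prop}
\begin{proof}
\noindent{\bf Step 1.} {\em If $\rho$ has $K$-weight $\alpha$ and $P\in V^0(\FF_\rho)$, then $P|_K=\alpha$.}

Take a nonzero section of $\omega_W\ot P$ of $K$-weight $\alpha$ and restrict it to a general $F$. The group $M_K$ acts trivially on $W_K$, so we obtain a nonzero section of $\omega_F\ot P$ on which $M_K$ acts by $\psi_\alpha$. Dividing by a generator of $H^0(F,\alpha)$ gives an invariant section of $\omega_F\ot P\ot\alpha^{-1}$. This is the pull-back of a section of $\omega_{K_b}\ot P\ot\alpha^{-1}$. Hence $P|_K=\alpha$.

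\medskip
\noindent{\bf Step 2.} {\em There are $K\subseteq K_\rho$ and $P_0\in\hA$ such that $V^0(\FF_\rho)$ contains every $P$ with $P|_K=P_0|_K$.}

Let $q^*\GG\ot P_0^{-1}$ be a summand of $\FF_\rho$ as in Theorem \ref{CJ}, with $q\colon A\to A/K$. We only have to show that $K\subseteq K_\rho$. The summand has support $Z$, so $K\subseteq K_0$ and $\GG$ has support $Z/K$.

Let $j:=\dim K$. The sheaf $R^jq_*q^*\GG\cong\GG$ is a summand of $R^jq_*(\FF_\rho\ot P_0)$. Hence $\rho$ occurs in the general fiber of
$$R^jq_*(w_*\omega_W\ot P_0)=R^j(q\circ w)_*(\omega_W\ot P_0),$$
where the equality follows from Grauert--Riemenschneider vanishing. By base change and Serre duality, this fiber is $H^0(W_b,P_0^{-1})^\vee$, on which $N_K$ acts trivially. So $K\subseteq K_\rho$.

\medskip
\noindent{\bf Step 3.} {\em Conclusion of the proof.}

By Step 1, $V^0(\FF_\rho)$ is contained in $\{P\mid P|_{K_\rho}=\alpha_\rho\}$, which is irreducible of codimension $\dim K_\rho$. By Step 2 it contains a closed subset of codimension $\le\dim K_\rho$. This proves the first assertion, and the second then follows from Step 1.
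\end{proof}

In particular $V^0(\FF_\rho)$ has codimension $\dim K_\rho$. The next lemma is our means of showing that this is small.

\begin{lem}\label{detect}
Let $\rho$ be irreducible. There are normal subgroups $L_1,\dots,L_r$ of $G$, acting nontrivially on $\rho$, and positive integers $k_1,\dots,k_r$ with sum $k-\dim K_\rho$, such that for every irreducible $\sigma$:
\begin{itemize}
\item[a)] if all the $L_i$ act nontrivially on $\sigma$, then $K_\sigma\subseteq K_\rho$;
\item[b)] if $J$ is the set of $i$ such that $L_i$ acts trivially on $\sigma$, then $\dim K_\sigma\le\dim K_\rho+\sum_{i\in J}k_i$.
\end{itemize}
Moreover, for every $I\subseteq\{1,\dots,r\}$ there are $g_i\in L_i$ such that the element $\prod_{i\in I}(1-g_i)$ of the group ring is nonzero on $\rho$.
\end{lem}
\begin{proof}
For a divisor $D$, let $U_D\subseteq H^0(\Omega^1_{K_0})$ be the space of forms that vanish on the stabilizer of $D$ in $K_0$. The sum of the $U_D$ over the branch divisors of $\sigma$ is the space of forms that vanish on $K_\sigma$. Choose branch divisors $D_1,\dots,D_r$ of $\rho$ such that the spaces $U_{D_1}+\dots+U_{D_i}$ increase strictly from $0$ to the space of forms vanishing on $K_\rho$. Let $k_i$ be the successive jumps in dimension and set $L_i:=L_{D_i}$. Then a) is clear, and b) follows from $\dim\sum_{i\notin J}U_{D_i}\ge\sum_{i\notin J}k_i$.

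Since $L_i$ is normal and $\rho$ is irreducible, $\rho^{L_i}=0$. So for every $0\ne v\in\rho$ there is a $g\in L_i$ with $(1-g)v\ne0$. Applying this repeatedly gives the last assertion.
\end{proof}

Taking $I=\{1,\dots,r\}$, we obtain an element $T_\rho\in\ZZ[G]$. It is a combination of at most $2^r$ elements of $G$, where $r\le n-\dim K_\rho$. It is nonzero on $\rho$, and
\begin{equation}\label{T}
T_\rho\ne0\text{ on }\sigma\quad\Longrightarrow\quad K_\sigma\subseteq K_\rho.
\end{equation}

\subsection{Sums of characters}

The following facts are known: a) is the uncertainty principle (cf. \cite{DS}), and b) comes from sparse interpolation (cf. \cite{DG}). We include the short proofs.

\begin{lem}\label{sparse}
Let $\Gamma$ be a finite abelian group generated by $\gamma_1,\dots,\gamma_m$. Let $\Phi\colon\Gamma\to\CC$ be a nonzero linear combination of at most $t$ characters. Then:
\begin{itemize}
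\item[a)] $\Phi$ is nonzero on at least $|\Gamma|/t$ points;
\item[b)] $\Phi(\sum a_i\gamma_i)\ne0$ for some positive integers $a_i$ with $a_1\cdots a_m\le t$.
\end{itemize}
The number of $m$-tuples of positive integers with product $\le t$ is at most $2^mt^2$.
\end{lem}
\begin{proof}
a) The translates of $\Phi$ span a space of dimension $\le t$. Choose a basis consisting of translates. Their supports cover $\Gamma$.

b) We prove the statement for combinations of characters of $\ZZ^m$, by induction on $m$. Write $\Phi(a)=\sum_{j=1}^hz_j^{a_1}\Phi_j(a_2,\dots,a_m)$, with the $z_j$ distinct and the $\Phi_j$ nonzero. Some $\Phi_j$ involves at most $t/h$ characters, so it is nonzero at a point with $a_2\cdots a_m\le t/h$. By the Vandermonde determinant, $\Phi(a)\ne0$ for some $1\le a_1\le h$.

The number of $m$-tuples is at most $\sum_at^2/(a_1\cdots a_m)^2=t^2(\pi^2/6)^m$.
\end{proof}

\section{Birationality criteria}

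Here we prove Theorems 1, 2 and 3. We keep the notation of \S2.

\begin{thm}\label{thm1}
If the prime $p$ divides $d$ and $p^e$ is the largest power of $p$ dividing $\delta$, then $V(f)$ contains a point of order dividing $p^{e+1}$.
\end{thm}
\begin{proof}
We make the reduction of Remark \ref{reduction}.

\medskip
\noindent{\bf Step 1.} {\em $Q$ has a constituent $\rho$ such that the order of $\alpha_\rho$ is a power of $p$ (possibly $1$).}

Suppose not. Then for each constituent $\rho$ of $Q$, the order of $\psi_{\alpha_\rho}$ is divisible by a prime $\ell_\rho\ne p$. So some $m_\rho\in G$ acts on $\rho$ as multiplication by a primitive $\ell_\rho$-th root of unity. The element
$$\theta:=\prod_\rho\big(1+m_\rho+\dots+m_\rho^{\ell_\rho-1}\big)\in\ZZ[G],$$
with the factors in any order, annihilates $Q$. Let $1_x$ be the characteristic function of a point $x\in S_X$. Then $\theta1_x$ has integer values and is constant on the fibers of $S_X\to S_Y$. So the sum of its values is divisible by $p$. But this sum is $\prod_\rho\ell_\rho$, a contradiction.

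\medskip
\noindent{\bf Step 2.} {\em For this $\rho$ one has $p^{e+1}\alpha_\rho=0$.}

Let $K:=K_\rho$. We have $\alpha_\rho\in\Gamma_K(H_X)$, so $p\alpha_\rho\in\Gamma_K(H_Y)$ by Lemma \ref{maximal}. By \eqref{count}, the order of $\Gamma_K(H_Y)$ is not divisible by $p^{e+1}$, and the claim follows.

\medskip
Now lift $\alpha_\rho$ to a point of $\hA$ of the same order. This point lies in $V(f)$ by \eqref{union} and Proposition \ref{loci}.
\end{proof}

\begin{thm}\label{thm2}
Let $c:=\codim V^0(\omega_Y)$. If $d>1$, then
$$(\codim V(f)-c)\sum_{p\mid d}p\le k-c,$$
the sum being over the primes dividing $d$.
\end{thm}
\begin{proof}
Choose a constituent $\rho_0$ of $\CC^{S_Y}$ with $\dim K_{\rho_0}=c$, and let $R$ be its kernel. Let $L_i$ and $k_i$ be given by Lemma \ref{detect} for $\rho_0$. Shrink each $L_i$ to a normal subgroup of $G$ such that $L_iR/R$ is a minimal normal subgroup of $G/R$. Statement b) of the lemma remains true.

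Say that $i$ has {\em type $p$} if $L_iR/R$ is a $p$-group. Let $n_p$ be the sum of the $k_i$ over the indices of type $p$. Then $\sum_pn_p\le k-c$. So it is enough to find, for each prime $p$ dividing $d$, a constituent $\sigma$ of $Q$ such that
\begin{equation}\label{goal}
\dim K_\sigma\le c+n_p/p.
\end{equation}
Fix $p$ and make the reduction of Remark \ref{reduction}, keeping $\rho_0$ and the $L_i$.

\medskip
\noindent{\bf Step 1.} {\em Reduction to minimal normal subgroups.}

Among the normal subgroups $R'$ of $G$ with $R'\subseteq R$ and $H_Y\not\subseteq R'H_X$, choose a maximal one. We denote images in $\bar G:=G/R'$ by a bar, and set
$$\bar S_X:=G/R'H_X,\qquad\bar S_Y:=G/R'H_Y,\qquad\bar Q:=Q^{R'}.$$
Then $\CC^{\bar S_X}=\CC^{\bar S_Y}\oplus\bar Q$, and $\rho_0$ occurs in $\CC^{\bar S_Y}$. Since $H_X$ is maximal in $H_Y$, we have $H_Y\cap R'H_X=H_X$. So the fibers of $\bar S_X\to\bar S_Y$ still have $[H_Y:H_X]$ elements, a multiple of $p$.

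Let $I:=\{i\mid\bar L_i\cap\bar R=1\}$. If $i\notin I$, then $\bar L_i\cap\bar R$ has no invariants in $\bar Q$, by \eqref{noinv} and the maximality of $R'$. Hence $L_i$ acts nontrivially on every constituent of $\bar Q$. If $i\in I$, then $\bar L_i$ maps isomorphically to $L_iR/R$, so it is a minimal normal subgroup of $\bar G$.

\medskip
\noindent{\bf Step 2.} {\em There are commuting elements $g_i\in\bar L_i$, $i\in I$, of prime order, which have a common eigenvector in $\rho_0$ with all eigenvalues $\ne1$. The order of $g_i$ is $p$ only if $i$ has type $p$.}

Distinct minimal normal subgroups centralize each other. We go through the distinct groups $L$ among the $\bar L_i$, $i\in I$, and choose one element in each, to be used for all $i$ with $\bar L_i=L$.

Let $U\ne0$ be the common eigenspace in $\rho_0$ obtained from the previous choices; at the start $U=\rho_0$. It is stable under $L$, and $U^L=0$. Choose a prime $\ell$ dividing $|L|$, with $\ell\ne p$ unless $L$ is a $p$-group. By minimality, $L$ is generated by its elements of order $\ell$. So one of them has an eigenvalue $\ne1$ on $U$. We choose this element and replace $U$ by the corresponding eigenspace.

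\medskip
\noindent{\bf Step 3.} {\em Proof of \eqref{goal}.}

Let $E$ be the abelian group generated by the $g_i$. By Step 2, some character $\lambda$ of $E$ with all $\lambda(g_i)\ne1$ occurs in $\CC^{\bar S_Y}$. It is therefore trivial on the stabilizer $E_y$ of some $y\in\bar S_Y$.

Suppose first that the preimage of $Ey$ in $\bar S_X$ has at least two orbits. Each of them contributes a copy of $\lambda$, so $\lambda$ occurs in a constituent $\sigma$ of $\bar Q$. All the $L_i$ act nontrivially on $\sigma$, and $\dim K_\sigma\le c$.

Suppose now that the preimage is a single orbit $Ex$. Then $p$ divides $[E_y:E_x]$. Since $E$ has squarefree exponent, it has a character $\nu$ of order $p$ that is trivial on $E_x$ but not on $E_y$. Write $\lambda=\lambda'\lambda''$, with $\lambda'$ of order prime to $p$ and $(\lambda'')^p=1$. Both factors are powers of $\lambda$. Hence the characters
$$\lambda_j:=\lambda'(\lambda'')^j\nu,\qquad0\le j<p,$$
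are trivial on $E_x$ but not on $E_y$, and so they occur in $\bar Q$.

If $g_i$ has order $\ne p$, then $\lambda_j(g_i)=\lambda(g_i)\ne1$ for all $j$. If $g_i$ has order $p$, then $\lambda_j(g_i)=\lambda(g_i)^j\nu(g_i)$ equals $1$ for exactly one $j$. So for some $j$, the sum of the $k_i$ over the $i\in I$ with $\lambda_j(g_i)=1$ is at most $n_p/p$. By Step 1 and Lemma \ref{detect}, b), a constituent $\sigma$ of $\bar Q$ containing $\lambda_j$ satisfies \eqref{goal}.
\end{proof}

When $\chi(\omega_Y)>0$, the exponent in Theorem \ref{thm1} drops by one.

\begin{thm}\label{thm3}
Assume that $\chi(\omega_Y)>0$. Let $p$ be a prime dividing $d$, and let $p^e$ be the largest power of $p$ dividing $\delta$. Then $V(f)$ contains a point of order dividing $p^e$. If $p>k$, then $V(f)=\hA$.
\end{thm}
\begin{proof}
The last assertion follows from Theorem \ref{thm2}, since $c=0$. For the first, make the reduction of Remark \ref{reduction} and take $\rho$ as in the proof of Theorem \ref{thm1}. We are done unless $\alpha:=\alpha_\rho$ has order exactly $p^{e+1}$. In that case we show that $V(f)=\hA$.

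By \eqref{count}, $\alpha\notin\Gamma_{K_\rho}(H_Y)$. So $H_X$ is normal of index $p$ in $H_Y$, and we have $G_1$ and $\tau$ as in Lemma \ref{maximal}.

\medskip
\noindent{\bf Step 1.} {\em For a normal subgroup $L$ of $G$, one has $L\cap H_X=L\cap H_Y$ iff $[L:L\cap H_X]$ is prime to $p$.}

Consider the chains
$$H_X\subseteq\ker\tau\subseteq G_1\subseteq G,\qquad H_Y\subseteq\ker\tau^p\subseteq G_1\subseteq G.$$
The middle indices are $p^{e+1}$ and $p^e$. These are the full powers of $p$ in $[G:H_X]$ and $[G:H_Y]$, so the other indices are prime to $p$. Intersecting a chain with the normal subgroup $L$ replaces each index by a divisor of it. Thus the powers of $p$ in $[L:L\cap H_X]$ and $[L:L\cap H_Y]$ are $|\tau(L\cap G_1)|$ and $|\tau^p(L\cap G_1)|$. They are equal iff the first is $1$. Since $[L\cap H_Y:L\cap H_X]$ is $1$ or $p$, the claim follows.

\medskip
\noindent{\bf Step 2.} {\em $Q$ has a constituent $\sigma$ with $K_\sigma=0$.}

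Choose a constituent $\rho_0$ of $\CC^{S_Y}$ with $K_{\rho_0}=0$, and let $L_1,\dots,L_r$ be given by Lemma \ref{detect}. Let $I$ be the set of $i$ with $L_i\cap H_X=L_i\cap H_Y$. For $i\notin I$ we have $H_Y\subseteq L_iH_X$. So by \eqref{noinv}, $L_i$ acts nontrivially on every constituent of $Q$.

Let $L:=\prod_{i\in I}L_i$. The index $[L:L\cap H_X]$ divides $\prod_{i\in I}[L_i:L_i\cap H_X]$. Applying Step 1 to the $L_i$ and then to $L$, we get $L\cap H_X=L\cap H_Y$. Hence every $L$-orbit in $S_X$ maps bijectively onto its image in $S_Y$. It follows that $Q\cong(\CC^{S_Y})^{\oplus(p-1)}$ as a representation of $L$.

Choose $g_i\in L_i$ such that $\prod_{i\in I}(1-g_i)$ is nonzero on $\rho_0$. This element lies in $\ZZ[L]$, so it is also nonzero on some constituent $\sigma$ of $Q$. Then all of $L_1,\dots,L_r$ act nontrivially on $\sigma$, and $K_\sigma=0$.
\end{proof}

The following converse completes the proof of Theorem 3.

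\begin{prop}
If $\chi(\omega_Y)=0$, then $Y$ has no finite test set.
\end{prop}
\begin{proof}
Let $\Sigma\subset\hA$ be finite and let $g:=\dim A$. The set $B:=\bigcup_{P\in\Sigma}(V^0(\omega_Y)-P)$ is a finite union of translates of proper abelian subvarieties. So for a prime $\ell$ it contains $O(\ell^{2g-2})$ points of order $\ell$. On the other hand, $\hA$ has more than $\ell^{2g-1}$ subgroups of order $\ell$. For large $\ell$ we can therefore choose $\eta$ of order $\ell$ with no nonzero multiple in $B$. The connected \'etale cover $f\colon X\to Y$ given by $\eta$ has degree $\ell$, and for $P\in\Sigma$
$$h^0(\omega_X\ot P)=\sum_{j=0}^{\ell-1}h^0(\omega_Y\ot P\ot\eta^j)=h^0(\omega_Y\ot P).$$
So $\Sigma$ is not a test set.
\end{proof}

\section{Test sets of bounded size}

In this section we prove the upper bound of Theorem 4. For $K\subseteq K_0$, let $\mu(K)$ be the dimension of the sum of the isotypic components of $\CC^{S_Y}$ whose type $\sigma$ satisfies $K_\sigma=K$. Then $\sum_K\mu(K)=\delta$. By Proposition \ref{loci},
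\begin{equation}\label{weights}
\Gamma_K(H_Y)=\{\alpha_\sigma|_K\mid\sigma\subseteq\CC^{S_Y},\ K\subseteq K_\sigma\}.
\end{equation}
Enlarging the Galois extension chosen in \ref{setup} changes neither the constituents $\sigma$ of $\CC^{S_Y}$ nor the sheaves $\FF_\sigma$. So $\mu(K)$ and $\Gamma_K(H_Y)$ depend only on $Y$ and $K$, and not on $f$.

\begin{thm}\label{thm4}
If $\chi(\omega_Y)>0$, then $Y$ has a test set consisting of at most $2^{15n}$ torsion points.
\end{thm}
\begin{proof}
Call $K'\subseteq K_0$ {\em heavy} if $\mu(K')\ge64^{-n}\delta$. There are at most $64^n$ heavy subvarieties. For each heavy $K'$ and each prime $p\le n$, consider the finite group
$$\Pi(K',p):=\{\beta\in\hK'\mid p\beta\in\Gamma_{K'}(H_Y)\}.$$
Since $\dim K'\le n$, we can choose generators $\beta_1,\dots,\beta_{2n}$ of it. For all positive integers $a_i$ with $a_1\cdots a_{2n}\le8^n$, choose a torsion point of $\hA$ that restricts to $\sum a_i\beta_i$. Let $\Sigma$ consist of all these points and of $\OO_Y$. By Lemma \ref{sparse},
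$$|\Sigma|\le1+(n-1)\cdot64^n\cdot4^n\cdot64^n\le2^{15n}.$$

Let $f$ have degree $>1$; we must show that $V(f)$ meets $\Sigma$. Replacing $X$ by an intermediate variety, we may assume that $H_X$ is maximal in $H_Y$. Let $p$ be a prime dividing $d$. Choose a constituent $\rho$ of $Q$ with $\dim K_\rho$ minimal, and write
$$K:=K_\rho,\qquad\alpha:=\alpha_\rho,\qquad\Gamma:=\Gamma_K(H_Y),\qquad t:=[G:M_KH_Y].$$
If $K=0$ then $V(f)=\hA$, so assume $K\ne0$. By Theorem \ref{thm2}, $1\le\dim K\le n/p$. Hence $p\le n$ and
\begin{equation}\label{tors}
p^{2\dim K}\le4^n.
\end{equation}
By Lemma \ref{maximal}, $p\alpha\in\Gamma$. In the rest of the proof, ``weight'' means $K$-weight.

\medskip
\noindent{\bf Step 1.} {\em $t|\Gamma|\ge2^{-n}\delta$.}

The space $Q$ is spanned by the functions $1_x-1_{x'}$ with $x,x'$ in the same fiber. So one of the functions $T_\rho(1_x-1_{x'})$ is nonzero. Since $K\ne0$, its support has at most $2\cdot2^{n-1}$ points. By \eqref{T} and the minimality of $\dim K$, it lies in a sum of constituents $\sigma$ with $K_\sigma=K$, so it is $N_K$-invariant. The orbits of $N_K$ in $S_X$ all have the same size, which is therefore at most $2^n$. The same bound holds in $S_Y$, and \eqref{count} gives the claim.

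\medskip
\noindent{\bf Step 2.} {\em There is a nonzero combination $\Phi$ of at most $2^n$ characters of $\Gamma$ with the following property: if $\Phi(\gamma)\ne0$ and $P|_K=\alpha+\gamma$, then $P\in V(f)$.}

Choose a point in each of the $t$ orbits of $M_K$ in $S_Y$. For $\gamma\in\Gamma$, let $v_\gamma$ be the function on $S_Y$ of weight $\gamma$ that equals $1$ at these points. For each $y\in S_Y$, the map $\gamma\mapsto v_\gamma(y)$ is a character of $\Gamma$. Multiplication by $v_\gamma$ preserves $Q$ and adds $\gamma$ to weights.

Choose $u\in Q$ of weight $\alpha$ and $x\in S_X$ with $(T_\rho u)(x)\ne0$, and set
$$\Phi(\gamma):=\big(T_\rho(v_\gamma u)\big)(x).$$
Expanding $T_\rho$ shows that $\Phi$ is a combination of at most $2^n$ characters, and $\Phi(0)\ne0$. If $\Phi(\gamma)\ne0$, then $T_\rho$ is nonzero on a constituent $\sigma$ of $Q$ of weight $\alpha+\gamma$. Thus $K_\sigma=K$ and $\alpha_\sigma=\alpha+\gamma$, and Proposition \ref{loci} applies.

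\medskip
\noindent{\bf Step 3.} {\em There are a heavy $K'\supseteq K$ and a $\gamma_0\in\Gamma$ such that $\Phi(\gamma_0)\ne0$ and $p(\alpha+\gamma_0)\in\Gamma_{K'}(H_Y)|_K$.}

Consider the pairs $(\gamma,\sigma)$ where $\Phi(\gamma)\ne0$ and $\sigma$ is a constituent of $\CC^{S_Y}$ of weight $p(\alpha+\gamma)$. Such pairs exist because $p\alpha\in\Gamma$. Choose a pair $(\gamma_0,\sigma_0)$ with $\dim K_{\sigma_0}$ minimal, and set $K':=K_{\sigma_0}\supseteq K$. By Proposition \ref{loci}, $p(\alpha+\gamma_0)=\alpha_{\sigma_0}|_K$. It remains to show that $K'$ is heavy.

Choose $u'\in\CC^{S_Y}$ of weight $p(\alpha+\gamma_0)$ and $y\in S_Y$ with $(T_{\sigma_0}u')(y)\ne0$. The function
$$\Psi(\gamma):=\Phi(\gamma)\cdot\big(T_{\sigma_0}(v_{p(\gamma-\gamma_0)}u')\big)(y)$$
is a combination of at most $4^n$ characters, and $\Psi(\gamma_0)\ne0$. By Lemma \ref{sparse}, a), it is nonzero for at least $4^{-n}|\Gamma|$ values of $\gamma$. By \eqref{tors}, these give at least $16^{-n}|\Gamma|$ distinct weights $\beta=p(\alpha+\gamma)$.

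For such a $\beta$, the element $T_{\sigma_0}$ is nonzero on the $G$-stable space $U_\beta\subseteq\CC^{S_Y}$ of functions of weight $\beta$. This space is spanned by functions supported on a single $M_K$-orbit. So $T_{\sigma_0}U_\beta$ contains a nonzero function supported on at most $2^n$ orbits. The supports of its $G$-translates cover all $t$ orbits, so the translates span a subspace of $U_\beta$ of dimension $\ge2^{-n}t$. By \eqref{T} and the choice of $\sigma_0$, every constituent $\sigma$ of this subspace has $K_\sigma=K'$. Summing over $\beta$ and using Step 1, we get
$$\mu(K')\ge32^{-n}t|\Gamma|\ge64^{-n}\delta.$$

\noindent{\bf Step 4.} {\em Conclusion of the proof.}

Let $\Gamma':=\Gamma_{K'}(H_Y)|_K$, which is a subgroup of $\Gamma$ by \eqref{weights}. Since the kernel of $\hK'\to\hK$ is divisible, $\Pi(K',p)$ maps onto
$$\Pi':=\{\beta\in\hK\mid p\beta\in\Gamma'\}.$$
The group $\Pi'$ contains $\alpha+\gamma_0$, and it contains $\Gamma'$ with index $p^{2\dim K}\le4^n$.

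Consider the function on $\Pi'$ that equals $\Phi(\beta-\alpha)$ for $\beta\in\alpha+\gamma_0+\Gamma'$ and vanishes elsewhere. It is not zero. It is the product of the characteristic function of a coset of $\Gamma'$ and a combination of at most $2^n$ characters. Hence it is a combination of at most $8^n$ characters. By Lemma \ref{sparse}, b), it is nonzero at $P|_K$ for some $P\in\Sigma$. By Step 2, $P\in V(f)$.
\end{proof}

\section{Examples}

We finish by showing that the bounds are sharp. The examples are abelian covers \cite{Pa} of products, in the spirit of those in \cite{EL}, \cite{DJL} and \cite{BPS}.

Fix $m\ge2$ and a product $A=\prod_{i\in I}A_i$ of abelian varieties of positive dimension. Let $\LL_i$ be ample on $A_i$, and let $B_i\to A_i$ be the cyclic cover of degree $m$ given by a smooth divisor in $|\LL_i^m|$. Let $w\colon W\to A$ be the fiber product of $\prod B_i\to A$ with multiplication by $m$ on $A$. It is a smooth connected abelian cover. We identify its group of characters with $\hA[m]\oplus(\ZZ/m)^I$ in such a way that
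$$\FF_{(\eta;\lambda)}=\eta^{-1}\ot\bigotimes_i\LL_i^{\lambda_i},\qquad0\le\lambda_i<m.$$
Thus $V^0(\FF_{(\eta;\lambda)})$ consists of the $P$ with $P|_{A_i}=\eta|_{A_i}$ whenever $\lambda_i=0$.

Two groups of characters $\Lambda_Y\subset\Lambda_X$ define quotients of $W$. Resolving their singularities gives morphisms $f\colon X\to Y$ and $Y\to A$, of degrees $[\Lambda_X:\Lambda_Y]$ and $|\Lambda_Y|$. The set $V(f)$ is the union of the above loci over $\Lambda_X\setminus\Lambda_Y$. One has $\chi(\omega_Y)>0$ iff some element of $\Lambda_Y$ has all $\lambda_i\ne0$.

In the examples below, each nonzero $(\eta;\lambda)\in\Lambda_Y$ has either at least two nonzero $\lambda_i$, or exactly one with $\eta$ nontrivial on another factor. By the K\"unneth formula, $h^1(\OO_Y)=\dim A$ and $\hA\to\Pic^0(Y)$ is injective. So $Y\to A$ is the Albanese map, $\delta=|\Lambda_Y|$ and $k=n$.

\begin{ex}\label{ex1}
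Let $m=p^{e+1}$ and $A=A_1\times A_2$, and take $\eta\in\hA_2$ of order $m$. Let $\Lambda_X$ be generated by $(\eta;1,0)$, and let $\Lambda_Y:=p\Lambda_X$. Then $\delta=p^e$ and $d=p$. For every $P\in V(f)$, the restriction $P|_{A_2}$ has order $p^{e+1}$. So the exponent in Theorem 1 cannot be lowered.
\end{ex}

\begin{ex}\label{ex2}
Let $m=p$ and $I=\mathbb F_p^a$, with all the $A_i$ of dimension $g$. Let $\Lambda_X$ consist of the $(0;\lambda)$ with $\lambda\colon I\to\mathbb F_p$ affine, and let $\Lambda_Y$ consist of those with $\lambda$ constant. Then $\chi(\omega_Y)>0$, $d=p^a$ and $n=gp^a$. A nonconstant affine function has $p^{a-1}$ zeros, so $\codim V(f)=n/p$.

Now let $d=\prod p^{a_p}>1$ be arbitrary. Take the product of these morphisms for the primes dividing $d$, with $a=a_p$ and $g=d/p^{a_p-1}$, and of the identity of an abelian variety of dimension $c$. Then $\codim V^0(\omega_Y)=c$, $k=c+d\sum_{p\mid d}p$ and $\codim V(f)=c+d$. So equality holds in Theorem 2.
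\end{ex}

\begin{ex}\label{ex3}
Let $m=p^e$ with $e\ge1$, and let $I=\{0,1,\dots,p\}$, the index $0$ being omitted if $e=1$. Choose $\eta\in\hA[m]$ whose restriction to each $A_i$ has order $m$. Let $\Lambda_X\cong\ZZ/m\oplus\ZZ/p$ consist of the characters $(a\eta;\lambda)$ with
$$\lambda_0=a,\qquad\lambda_i=p^{e-1}(b+ia)\quad(1\le i\le p),$$
for $a\in\ZZ/m$ and $b\in\ZZ/p$. Let $\Lambda_Y$ be the subgroup where $p$ divides $a$. Then $\delta=p^e$ and $d=p$, and the element $(a,b)=(p,1)$ shows that $\chi(\omega_Y)>0$.

If $p$ does not divide $a$, then $\lambda_i=0$ for some $i\ge1$. So every $P\in V(f)$ restricts to a point of order $p^e$ on some $A_i$. Hence the orders in Theorem 3 cannot be lowered. Taking $p=2$, we get in every dimension $n\ge3$ varieties whose test sets must contain points of arbitrarily large order.
\end{ex}

\begin{ex}\label{ex4}
Let $m=2$ and $A=A_1\times A_2$, with $\dim A=n\ge2$ and $\dim A_i\ge\lfloor n/2\rfloor$. Let $\Lambda_Y$ be generated by $(0;1,1)$, so that $\chi(\omega_Y)>0$. Suppose that $\Sigma\subset\hA$ has fewer than $4^{\lfloor n/2\rfloor}$ elements. Then there is an $\eta\in\hA[2]$ with $\eta|_{A_i}\ne P|_{A_i}$ for $i=1,2$ and all $P\in\Sigma$. Let $\Lambda_X$ be generated by $\Lambda_Y$ and $(\eta;1,0)$. Then $d=2$, and
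$$V(f)=\{P\mid P|_{A_1}=\eta|_{A_1}\}\cup\{P\mid P|_{A_2}=\eta|_{A_2}\}$$
does not meet $\Sigma$. So every test set for $Y$ has at least $4^{\lfloor n/2\rfloor}\ge2^{n-1}$ elements. This completes the proof of Theorem 4.
\end{ex}

\end{document}
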